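\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{A greedy standard monomial theory for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\def\one{\mathbf{1}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\begin{abstract}
Backman, Cheung, Laso\'n, Liu and Micha{\l}ek have asked whether toric ideals of matroids have Gr\"obner bases of bounded degree. We show that degree four suffices for paving matroids and degree five for split matroids, and we lower the bound for arbitrary matroids of rank $r$ from $(r+3)!$ to $r+1$. We also construct regular unimodular triangulations of base polytopes whose minimal non-faces have at most $2r$ vertices, and at most six in the paving case.
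\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r\geq 1$ on the set $E=[n]:=\{1,\ldots,n\}$, and let $K$ be a field. Introduce a variable $y_B$ for each basis $B$ of $M$, and map $y_B$ to the monomial $\prod_{e\in B}x_e$. The image of $K[y_B]$ is the \emph{base ring} of $M$, and the kernel $I_M$ is its \emph{toric ideal}. A term order on $K[y_B]$ selects one \emph{standard} way to split a union of bases into bases. The degree of the corresponding Gr\"obner basis measures how local this choice is: it is the number of bases one must inspect at a time to recognize a standard splitting.

White~\cite{W} conjectured that $I_M$ is generated by quadrics, and Herzog and Hibi~\cite{HH} asked whether it always has a quadratic Gr\"obner basis. The Fano matroid has none, as shown independently by De Loera, Ferroni, Morales and Rambau~\cite{DFMR} and by Backman, Cheung, Laso\'n, Liu and Micha{\l}ek~\cite{BCLLM}. The latter paper closes by asking whether some universal constant can take the place of two. The bound it records, due to Laso\'n~\cite[Theorem~3.2]{L}, is $(r+3)!$.

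In this paper we replace $(r+3)!$ by $r+1$, and we answer the question affirmatively for paving and split matroids, with constants four and five (Theorem~\ref{thm:solo} and Corollary~\ref{cor:classes}). Both classes contain the Fano matroid, so the constant for paving matroids is within one of the truth. It is conjectured that asymptotically almost all matroids are paving~\cite{MNWW}. We do not settle the question of~\cite{BCLLM} for arbitrary matroids, where our bound still grows with the rank.

There is a polyhedral counterpart. Backman and Liu~\cite{BL} proved that every matroid base polytope has a regular unimodular triangulation. A minimal non-face of such a triangulation has size bounded in terms of the dimension, and hence of $n$. We construct one whose minimal non-faces have at most $2r$ vertices, at most six if $M$ is paving, and at most eight if $M$ is split (Corollary~\ref{cor:tri}).

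Our method is to choose standard splittings greedily. A splitting can be improved exactly when a certain directed graph contains an augmenting path, as in the matroid partition algorithm of Edmonds and Fulkerson~\cite{EF}. Shortest augmenting paths are a familiar algorithmic tool; see for example~\cite{C}. Here we count the bases that such a path disturbs. Each time the path enters a basis, the rank of the explored part of the ground set goes up. Thus only a few bases are disturbed, however many are present.

Section~\ref{sec:exchange} introduces exchange graphs, and Section~\ref{sec:short} bounds their shortest paths. Section~\ref{sec:rings} recalls what we need about standard monomials. Sections~\ref{sec:solo} and~\ref{sec:team} study two greedy rules: the \emph{solo rule}, which gives the smaller degree, and the \emph{team rule}, which gives a squarefree initial ideal. Section~\ref{sec:tri} draws the consequences for triangulations and Veronese subrings.

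\section{Exchange graphs}\label{sec:exchange}

For a matroid on a finite set $V$ we write $\rho$ for the rank function and $\cl$ for the closure. We abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ by $X+e$ and $X-e$. The indicator vector of $X$ is $\one_X$, and for $w\in\ZZ^V$ we put $w(S)=\sum_{e\in S}w_e$. The \emph{content} of a list of sets $(B_1,\ldots,B_k)$ is $\sum_j\one_{B_j}$.

Fix matroids $N_1,\ldots,N_k$ on $V$, with rank functions $\rho_1,\ldots,\rho_k$. Call $w\in\ZZ^V$ \emph{decomposable} if it is the content of a list whose $j$th member is a basis of $N_j$. We use the matroid partition theorem in the following form.

\begin{theorem}\cite{EF}\label{thm:EF}
A vector $w\in\ZZ^V$ is decomposable if and only if $w(S)\leq\sum_j\rho_j(S)$ for all $S\subseteq V$, with equality for $S=V$.
\end{theorem}

The theorem is usually stated for $0/1$ vectors. The inequalities for the sets $V-e$ force $w\geq0$, and the general case follows by replacing each $e$ with $w_e$ parallel copies.

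For a basis $B$ and an element $e$, let $\supp_B(e)$ be the smallest subset of $B$ whose closure contains $e$. It is $\{e\}$ if $e\in B$. Otherwise, $\supp_B(e)+e$ is the fundamental circuit of $e$. Since closure is transitive,
\begin{equation}\label{eq:supp}
e\in\cl(R)\quad\Longrightarrow\quad \supp_B(e)\subseteq\bigcup_{x\in R}\supp_B(x).
\end{equation}

\begin{definition}[Exchange graph]
A \emph{$B$-arc} is an arc $e\to f$ with $e\notin B$ and $f\in\supp_B(e)$. If $B_j$ is a basis of $N_j$ for each $j$, the \emph{exchange graph} of $(B_1,\ldots,B_k)$ is the directed graph on $V$ consisting of all the $B_j$-arcs, each computed in its own matroid $N_j$.
\end{definition}

Observe that $|B\cap S|=\rho(S)$ if and only if no $B$-arc leaves $S$.

\begin{lemma}[Shifting lemma]\label{lem:shift}
Let $B_j$ be a basis of $N_j$ for each $j$, let $w$ be the content of this list, and let $a\neq b$ be elements of $V$. Then $w+\one_{\{a\}}-\one_{\{b\}}$ is decomposable if and only if the exchange graph has a directed path from $a$ to $b$.
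\end{lemma}

\begin{proof}
The vector $w$ satisfies the inequalities of Theorem~\ref{thm:EF}, with equality at $S$ exactly when no arc leaves $S$. The shifted vector therefore violates the inequality at $S$ exactly when $a\in S$, $b\notin S$ and no arc leaves $S$. Such a set exists if and only if $b$ cannot be reached from $a$.
\end{proof}

\begin{remark}\label{rem:path}
A path from $a$ to $b$ survives when we discard the bases that contribute none of its arcs. The shift can then be carried out among the remaining bases. This is the source of all our degree bounds.
\end{remark}

\section{Short paths}\label{sec:short}

A flat is \emph{cyclic} if it is a union of circuits. The \emph{cyclic height} $h$ of a matroid is the greatest length of a chain $Z_0\subsetneq Z_1\subsetneq\cdots\subsetneq Z_h$ of cyclic flats. The \emph{girth} $g$ is the least size of a circuit; if there is no circuit, we put $g=r+1$.

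\begin{definition}
For a connected matroid $M$ of rank $r$, girth $g$ and cyclic height $h$ on $n$ elements, set
\[
\kappa(M)=\min\{\,r,\ n-r,\ r-g+3,\ 2h\,\}.
\]
For an arbitrary matroid, $\kappa(M)$ is the maximum of $\kappa$ over the connected components.
\end{definition}

\begin{example}\label{ex:paving}
A matroid is \emph{paving} if $g\geq r$. Its components are again paving, so $\kappa(M)\leq3$.
\end{example}

\begin{example}\label{ex:split}
\emph{Split} matroids were introduced by Joswig and Schr\"oter~\cite{JS}. In each connected component of a split matroid, the cyclic flats other than the empty set and the whole component form an antichain; see~\cite{BKSYY}. Thus each component has $h\leq2$, and $\kappa(M)\leq4$.
\end{example}

The next lemma allows extra vertices and arcs, about which nothing is assumed. They will encode the constraints imposed by a greedy rule.

\begin{lemma}[Short path lemma]\label{lem:short}
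Let $\mathcal B$ be a collection of bases of $M$, and let $E'$ be a connected component of $M$. Let $D$ be a directed graph whose vertex set contains $E$ and whose arc set contains the $B$-arcs for all $B\in\mathcal B$. Then a shortest path between two vertices of $D$ uses at most $\kappa(M)$ of these $B$-arcs inside $E'$.
\end{lemma}

\begin{proof}
A $B$-arc starting in $E'$ is a $(B\cap E')$-arc of the restriction $M|E'$. We may therefore assume that $M$ is connected and $E'=E$.

Let $x_0\to x_1\to\cdots\to x_m$ be the path, so that $x_i$ is at distance exactly $i$ from $x_0$. Let $R_i$ be the set of elements of $E$ at distance at most $i$ from $x_0$, with $R_{-1}=\emptyset$, and put $F_i=\cl(R_i)$. Let $i_1<\cdots<i_s$ be the indices $i$ for which $x_i\to x_{i+1}$ is a $B$-arc for some $B\in\mathcal B$. For each such index choose $B$, and let $C_i$ be the circuit $\supp_B(x_i)+x_i$. We claim that
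\begin{equation}\label{eq:key}
x_i\notin F_{i-1},\qquad \{x_i,x_{i+1}\}\subseteq C_i\subseteq R_{i+1}.
\end{equation}
The second assertion holds because $D$ contains every $B$-arc. For the first, suppose that $x_i\in F_{i-1}$. By~\eqref{eq:supp}, we have $x_{i+1}\in\supp_B(x)$ for some $x\in R_{i-1}$. Then either $x_{i+1}=x$ or $x\to x_{i+1}$ is an arc. In both cases $x_{i+1}$ is at distance at most $i$ from $x_0$, a contradiction.

We now bound $s$ in four ways.
\begin{enumerate}
\item By~\eqref{eq:key}, $F_i$ has greater rank than $F_{i-1}$ at each of the $s$ indices. Hence $s\leq r$.

\item The circuit $C_{i_p}$ contains $x_{i_p+1}\notin R_{i_p}$, while all the earlier circuits lie in $R_{i_p}$. Adjoining a circuit that has a new element increases the nullity of a set. The union of the $s$ circuits thus has nullity at least $s$, and $s\leq n-r$.

\item Suppose $s\geq3$. The flat $F_{i_1+1}$ contains a circuit, so its rank is at least $g-1$. Each of $i_3,\ldots,i_s$ is at least $i_1+2$ and gives a further increase in rank. Hence $(g-1)+(s-2)\leq r$, that is, $s\leq r-g+3$. For $s\leq2$ this inequality follows from $g\leq r+1$.

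\item For $0\leq p\leq\lceil s/2\rceil$, let $Z_p$ be the closure of $C_{i_1}\cup C_{i_3}\cup\cdots\cup C_{i_{2p-1}}$, with $Z_0=\cl(\emptyset)$. These are nested cyclic flats. If $p<\lceil s/2\rceil$ and $i=i_{2p+1}$, then $Z_p\subseteq F_{i-1}$ by~\eqref{eq:key}, whereas $x_i\in Z_{p+1}\setminus F_{i-1}$. The chain is therefore strict, and $s\leq2h$.\qedhere
\end{enumerate}
\end{proof}

\section{Base rings}\label{sec:rings}

We identify a monomial $y_{B_1}\cdots y_{B_k}$ with its multiset of bases, so that it has a content. The ideal $I_M$ is spanned by the differences of monomials of equal content~\cite[Lemma~4.1]{S}. Consequently, for any term order, a monomial is \emph{standard}, meaning that it lies outside the initial ideal, if and only if it is the smallest monomial of its content. The standard monomials form a linear basis of the base ring.

The minimal generators of the initial ideal are the non-standard monomials whose proper divisors are all standard. They are the leading terms of the reduced Gr\"obner basis. To bound the degree of that basis by $d$, it is therefore enough to find a non-standard divisor of degree at most $d$ in each of them.

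\section{The solo rule}\label{sec:solo}

Order the bases lexicographically: $B<B'$ if the least element of their symmetric difference belongs to $B$.

\begin{definition}[Solo rule]
Compare monomials first by degree. In equal degree, list the bases of each in weakly increasing order and compare the lists lexicographically.
\end{definition}

This is the graded reverse lexicographic order in which $y_B<y_{B'}$ for $B<B'$. In a standard monomial, the first basis is as small as the content permits, the second is then as small as possible, and so on.

\begin{theorem}\label{thm:solo}
Under the solo rule, $I_M$ has a Gr\"obner basis of degree at most $\kappa(M)+1$.
\end{theorem}

\begin{proof}
Let $\mu=y_{B_1}\cdots y_{B_k}$, with $B_1\leq\cdots\leq B_k$, be a minimal generator of the initial ideal. Let $w$ be its content, and let $\nu<\mu$ be the standard monomial of content $w$. If $\mu$ and $\nu$ shared a variable, cancelling it would give a non-standard proper divisor of $\mu$. So they share none, and $\nu$ contains a basis $B'<B_1$.

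Let $b\in B'\setminus B_1$ be the least element of the symmetric difference of $B'$ and $B_1$, and put $X=\{e\in B_1:e<b\}$. Then $X+b\subseteq B'$, and
\begin{equation}\label{eq:better}
\text{every basis containing $X+b$ is smaller than $B_1$.}
\end{equation}
Indeed, the elements of $B_1$ that such a basis omits all exceed $b$.

The bases of $M$ containing $X+b$ are the bases of a matroid $N$ on $E$, obtained from $M/(X+b)$ by restoring the elements of $X+b$ as coloops. Since $X+b$ is independent, we can choose $a\in\supp_{B_1}(b)\setminus X$. Then $A=B_1-a+b$ is a basis of $N$.

Consider the list $(A,B_2,\ldots,B_k)$ of bases of $N,M,\ldots,M$. Its content is $w-\one_{\{a\}}+\one_{\{b\}}$, and $\nu$ shows that $w$ is decomposable for these matroids. By Lemma~\ref{lem:shift}, the exchange graph has a path from $a$ to $b$. Take a shortest one. Every circuit of $N$ is contained in a circuit of $M$, so the path stays in one component of $M$. By Lemma~\ref{lem:short}, it has at most $\kappa(M)$ arcs coming from $B_2,\ldots,B_k$. Hence there is a set $J\subseteq\{2,\ldots,k\}$, with $|J|\leq\kappa(M)$, such that the path lies in the exchange graph of $A$ and $(B_j)_{j\in J}$.

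Apply Lemma~\ref{lem:shift} to this shorter list. We find that
\[
\mu'=y_{B_1}\prod_{j\in J}y_{B_j}
\]
has the same content as a monomial with a basis containing $X+b$. By~\eqref{eq:better}, that monomial is smaller than $\mu'$. Thus $\mu'$ is not standard, so $\mu'=\mu$ and $k\leq\kappa(M)+1$.
\end{proof}

Together with Examples~\ref{ex:paving} and~\ref{ex:split}, this gives the following.

\begin{corollary}\label{cor:classes}
The toric ideal of a matroid of rank $r$ on $n$ elements has a Gr\"obner basis of degree at most $\min(r,n-r)+1$. Degree four suffices for every paving matroid, and degree five for every split matroid.
\end{corollary}

These bounds hold for every ordering of the ground set. The next two examples show that the bound $r+1$ describes the worst case of the solo rule to within one.

\begin{example}
For the uniform matroid $U_{2,5}$ we have $\kappa=2$. Every quadratic divisor of $y_{13}y_{23}y_{45}$ is standard, but $y_{12}y_{34}y_{35}$ is a smaller monomial of the same content. In the notation of the proof, $X=\{1\}$, $a=3$ and $b=2$. The path $3\to4\to2$ uses one arc from each of the bases $45$ and $23$.
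\end{example}

\begin{example}
Let $r\geq3$. Take a cycle on the vertices $1,\ldots,r$, with edges $t_i$ joining $i$ to $i+1$ modulo $r$, and join each vertex to a hub by $r-1$ parallel spokes. Let $E_i$ consist of $t_i$ and the spokes at $i$, ordered so that $t_i$ comes $i$th. Order the edges so that $E_1<\cdots<E_r$. The $j$th elements of the sets $E_i$ form a spanning tree $B_j$, whose only rim edge is $t_j$. Put $\mu=y_{B_1}\cdots y_{B_r}$.

The edges can also be split into $r$ trees, the $j$th consisting of $t_j$ and a spoke at every vertex except $j+1$. The first of these is smaller than $B_1$, so $\mu$ is not standard.

Now omit $B_j$. For each $p\leq r$, the hub and the vertices $j,j-1,\ldots,j-p+1$ span exactly $p(r-1)$ of the remaining edges. In any splitting into $r-1$ trees, each tree has exactly $p$ of them, and hence has one edge in every $E_i$. Among such splittings $\mu/y_{B_j}$ is the smallest. Thus $\mu$ is a minimal generator of degree $r$ for a graphic matroid of rank $r$.
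\end{example}

\section{The team rule}\label{sec:team}

To obtain a squarefree initial ideal, we let groups of bases choose together. The underlying recursion, by deletion and contraction of successive elements, is that of Backman and Liu~\cite{BL}. What we add is a path criterion for standardness and the resulting degree bound.

Let $\mu$ be a monomial, let $e\in E$, and let $X\subseteq[e-1]$. The \emph{team} of $(e,X)$ is the multiset of bases $B$ in $\mu$ with $B\cap[e]=X+e$. Its \emph{rivals} are the bases with $B\cap[e]=X$. For $b>e$, the \emph{score} of $\mu$ at $(e,X,b)$ is the number of team members containing $b$. Order these triples first by increasing $e$, then by any fixed order on the sets $X$, and then by increasing $b$.

\begin{definition}[Team rule]
Compare monomials first by degree. In equal degree, the smaller monomial is the one with the higher score at the first triple where the scores differ. Remaining ties are broken by the solo rule.
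\end{definition}

Scores are additive under multiplication, so this is a term order. Call the multiset of bases of $\mu$ with a given intersection with $[e]$ a \emph{class of level $e$}.

\begin{lemma}\label{lem:scores}
Two monomials of equal content have the same scores at all triples with first entry at most $e$ if and only if their corresponding classes of level $e$ have equal contents. In particular, distinct monomials of equal content differ in some score.
\end{lemma}

\begin{proof}
Each of these scores is a coordinate of the content of a union of classes of level $e$. This proves one direction. For the other we use induction on $e$, the case $e=0$ being the hypothesis. Suppose that the class of $X$ at level $e-1$ has content $c$. The team of $(e,X)$ has $c_e$ members, which determines its content on $[e]$, and the scores give its content beyond $e$. The rivals account for the rest of $c$. Finally, the contents of the classes of level $n$ determine the multiplicity of every basis.
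\end{proof}

For a triple $(e,X,b)$, form a directed graph $D_\mu(e,X,b)$ on two copies $E^+$ and $E^-$ of $E$. On $E^+$ place the $B$-arcs of all team members $B$, and on $E^-$ place those of all rivals. For every $f>b$, add the two arcs $f^+\to f^-$ and $f^-\to f^+$.

\begin{proposition}\label{prop:criterion}
A monomial $\mu$ is non-standard under the team rule if and only if some $D_\mu(e,X,b)$ has a directed path from $b^+$ to $b^-$.
\end{proposition}

\begin{proof}
Suppose that $\nu<\mu$ has the same content as $\mu$, and let $(e,X,b)$ be the first triple where their scores differ. Write $u,v$ for the contents of the team and the rivals of $(e,X)$ in $\mu$, and $u',v'$ for those in $\nu$. By Lemma~\ref{lem:scores}, $u+v=u'+v'$. It follows that the two teams have the same size, and so do the two multisets of rivals. The vector $z=u'-u=v-v'$ has $z_f=0$ for $f<b$, and $z_b>0$.

Assume there is no path from $b^+$ to $b^-$. Let $S^+$ and $S^-$ be the subsets of $E$ whose copies in $E^+$ and $E^-$, respectively, are reachable from $b^+$. No arc of a team member leaves $S^+$, so each member has $\rho(S^+)$ elements in $S^+$. This is the most a basis can have, and hence $z(S^+)\leq0$. The same argument for the rivals gives $z(S^-)\geq0$. But $S^+$ and $S^-$ agree beyond $b$, and $b\in S^+\setminus S^-$. Therefore $z(S^+)-z(S^-)=z_b>0$, a contradiction.

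Conversely, suppose there is such a path. We realize $D_\mu(e,X,b)$ as an exchange graph on $E^+\sqcup E^-$. Regard each team member as a basis of a copy of $M$ on $E^+$, and each rival as a basis of a copy of $M$ on $E^-$. For each $f>b$, take two copies of the rank one matroid with bases $\{f^+\}$ and $\{f^-\}$, and choose a different basis in each copy. In all these matroids, the elements not mentioned are loops.

Lemma~\ref{lem:shift} now lets us move one unit of content from $b^-$ to $b^+$. For each $f>b$, the two auxiliary matroids still contribute a total of two on $\{f^+,f^-\}$. So we obtain new lists of bases of $M$, of the same lengths as the team and the rivals, whose contents $u',v'$ satisfy
\[
u'+v'=u+v,\qquad u'_f=u_f\ \text{ for }f<b,\qquad u'_b=u_b+1.
\]
On $[e]$, each coordinate of $u$ is either zero or the size of the team, and similarly for $v$. The new bases therefore meet $[e]$ in $X+e$ and in $X$, respectively.

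Substitute them into $\mu$. The contents of the classes of level $e-1$ do not change, so neither do the scores with first entry less than $e$. The scores at $(e,X',f)$ do not change if $X'\neq X$, or if $X'=X$ and $f<b$. The score at $(e,X,b)$ goes up. We have found a smaller monomial of the same content.
\end{proof}

\begin{theorem}\label{thm:team}
Under the team rule, the initial ideal of $I_M$ is generated by squarefree monomials of degree at most $2\kappa(M)$.
\end{theorem}

\begin{proof}
Let $\mu$ be non-standard. Choose a triple as in Proposition~\ref{prop:criterion}, and a shortest path from $b^+$ to $b^-$. The path stays in the two copies of the component of $M$ containing $b$. By Lemma~\ref{lem:short}, applied once to each copy, it uses at most $\kappa(M)$ arcs within $E^+$ and at most $\kappa(M)$ arcs within $E^-$.

For each of these arcs, select a team member or rival that provides it. Let $\mu'$ be the product of the distinct selected variables. This is a squarefree divisor of $\mu$ of degree at most $2\kappa(M)$, and $D_{\mu'}(e,X,b)$ still contains the path. By Proposition~\ref{prop:criterion}, $\mu'$ is non-standard.
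\end{proof}

\section{Triangulations and Veronese subrings}\label{sec:tri}

The \emph{base polytope} of $M$ is the convex hull of the vectors $\one_B$. By~\cite[Theorem~8.3 and Corollary~8.9]{S}, a squarefree initial ideal of $I_M$ is the Stanley--Reisner ideal of a regular unimodular triangulation of this polytope. Its minimal generators correspond to the minimal non-faces, so Theorem~\ref{thm:team} has the following translation.

\begin{corollary}\label{cor:tri}
The base polytope of $M$ has a regular unimodular triangulation whose minimal non-faces have at most $2\kappa(M)\leq2\min(r,n-r)$ vertices. They have at most six vertices if $M$ is paving, and at most eight if $M$ is split.
\end{corollary}

Herzog and Hibi also asked whether base rings are Koszul. If a homogeneous ideal has an initial ideal generated in degrees at most $d$, where $d\geq2$, then the $c$th Veronese subring of the quotient is Koszul for all $c\geq d-1$. This follows from Backelin's bound on the rate of Veronese subrings; see~\cite{ERT}. Corollary~\ref{cor:classes} thus gives thresholds that do not depend on the rank.

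\begin{corollary}
Over any field, the $c$th Veronese subring of the base ring of $M$ is Koszul for all $c\geq3$ if $M$ is paving, and for all $c\geq4$ if $M$ is split.
\end{corollary}

By~\cite{BCLLM,DFMR} and Corollary~\ref{cor:classes}, the least Gr\"obner degree that works for all paving matroids is either three or four. We have not been able to decide which.

\begin{question}
Does the toric ideal of every paving matroid have a Gr\"obner basis of degree at most three?
\end{question}

\end{document}
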